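\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\supp}{\operatorname{supp}}

\title[Uniqueness for aggregation with quadratic diffusion]{An elementary proof of uniqueness for stationary states of an aggregation equation with quadratic diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Kaib, the aggregation equation with quadratic diffusion and a bounded attractive potential has exactly one stationary probability density up to translations, provided the diffusion coefficient is smaller than the mass of the potential. This density is radially decreasing, compactly supported and the global minimizer of the energy. We give a short self-contained proof in all dimensions. Symmetry follows from a balance of forces on the horizontal chords of the graph of a solution, and uniqueness from a direct comparison of the derivatives of two solutions. No symmetrization, rearrangement inequality or spectral theory is used.
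\end{abstract}

\maketitle

\section{Introduction}
This paper is concerned with the stationary probability densities of
\begin{equation}
\label{evolution}
\partial_t\rho=\nabla\cdot\big(\rho\nabla(\varepsilon\rho-G\ast\rho)\big)
\end{equation}
in $\R^N$, where $G$ is a bounded, radially decreasing potential of unit mass and $0<\varepsilon<1$. The associated energy is
\begin{equation}
\label{energy}
E[\rho]=\frac{\varepsilon}{2}\int_{\R^N}\rho^2\,dx-\frac12\int_{\R^N}\rho\,(G\ast\rho)\,dx.
\end{equation}

In \cite{bedrossian}, a global minimizer of $E$ is obtained from the concentration-compactness principle \cite{lions} and the Riesz rearrangement inequality. In \cite{bdf}, uniqueness of stationary solutions is proved for $N=1$. There, the differentiated equation is read as an eigenvalue problem with a positive kernel, the Krein--Rutman theorem is applied for each possible support, and the principal eigenvalue is shown to increase strictly with the support.

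In \cite{kaib}, Kaib proves the theorem for all $N$. He carries the Krein--Rutman argument over to radial functions, constructs minimizers by the method of \cite{ccp}, and excludes solutions of unbounded support separately. The reduction to radial functions is quoted from \cite[Theorem 2.2]{chvy} and is the deepest ingredient. In \cite{chvy}, a solution is deformed by a continuous Steiner symmetrization (cf.\ \cite{brock}), slowed down at low levels to cope with the boundary of the support. Unless the solution is radially decreasing, the energy decreases at first order along this curve, whereas stationarity allows only a change of second order. For potentials with suitable convexity, \cite{chvy} also gives a variant in which the theory of Wasserstein gradient flows replaces the slowing down. Quantitative versions for $N=1$ are found in \cite{shu}.

In \cite{dyy}, uniqueness is proved for every diffusion exponent $m\geq2$ and a large class of attractive potentials. The proof again starts from \cite{chvy}. It then joins two radially decreasing densities by a curve along which the energy is shown to be strictly convex. Recent work such as \cite{deng} still rests on these two steps.

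Here we prove Kaib's theorem, including the symmetry of all stationary solutions, using only basic facts on integration, weak convergence and weak derivatives. There are two simplifications.

The first concerns symmetry. The potential $G\ast\rho$ takes the same value at both ends of a horizontal chord of the graph of a stationary solution $\rho$, so the total attraction on each chord vanishes. On the other hand, two parallel chords pull their midpoints towards each other. A single integral identity then shows that all these midpoints lie in one hyperplane. The decomposition into chords and the sign of the force between two of them are taken from \cite[Section 2]{chvy}, and the identity can be viewed as an infinitesimal form of the argument given there. What we gain is that no deformation has to be constructed and no energy has to be estimated. A related balance of forces is used in \cite[Lemma 4.1]{bdf} to show that the support is connected for $N=1$.

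The second concerns uniqueness. We keep the positive kernel of \cite{bdf,kaib}, but place it on a half-space and apply it to the positive part of the difference of two derivatives. Testing once against a non-negative solution, as is classical in Perron--Frobenius theory, shows that any two radially decreasing solutions are ordered, whether their supports are equal, different or unbounded. No family of eigenvalue problems is needed.

For the existence of a minimizer we claim no new idea. We write out the splitting argument of \cite{lions}, which is short because $E$ is a quadratic form.

Section \ref{main} contains the assumptions and the theorem. Symmetry is proved in Section \ref{symmetry}. Global minimizers are described in Section \ref{compact} and constructed in Section \ref{existence}. Section \ref{uniqueness} proves uniqueness and completes the proof of the theorem. In Section \ref{discussion} we check that a formally weaker notion of stationary solution leads to the same result.

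\section{Notation and main result}
\label{main}
Let $N\geq1$ and $0<\varepsilon<1$ throughout. Our standing assumptions on $G$ are those of \cite{kaib}:
\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} $G\geq0$ and $\supp G=\R^N$;
\item\label{G2} $G\in W^{1,1}(\R^N)\cap L^\infty(\R^N)\cap C^2(\R^N)$ and $\|G\|_{L^1}=1$;
\item\label{G3} $G(x)=g(|x|)$, where $g'<0$ on $(0,\infty)$;
\item\label{G4} $g''(0)<0$, and $g(r)\to0$ as $r\to\infty$.
\end{enumerate}
The condition $g''(0)<0$ will not be used. We write $\PP$ for the set of probability densities on $\R^N$, $B_R$ for the open ball of radius $R$ about the origin, and $f_+=\max\{f,0\}$. Integrals and function spaces are over $\R^N$ unless stated otherwise.

For $\rho\in L^2\cap\PP$ we put $V\coloneqq G\ast\rho$, so that $0<V\leq G(0)$. By dominated convergence, $V$ is continuous and tends to zero at infinity. By Young's inequality, $V\in H^1$ with $\nabla V=\nabla G\ast\rho$. As in \cite{bdf,kaib}, we call $\rho$ a \emph{stationary solution} if its flux $\rho\nabla(\varepsilon\rho-V)$ vanishes, that is, if
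\begin{equation}
\label{stationary}
\frac{\varepsilon}{2}\nabla(\rho^2)=\rho\nabla V
\end{equation}
in the sense of distributions. By Lemma \ref{zeroflux} below, it is equivalent to require only that the divergence of the flux vanishes.

\begin{thm}[{\cite[Theorem 1]{kaib}}]
\label{mainthm}
Assume \ref{G1}--\ref{G4} and $0<\varepsilon<1$. Then \eqref{evolution} has a stationary solution $\rho\in L^2\cap\PP$, and every stationary solution in $L^2\cap\PP$ is a translate of it. When suitably centred, it satisfies:
\begin{itemize}
\item $\rho$ is radially symmetric and non-increasing in $|x|$.
\item $\supp\rho=\overline{B_R}$ with $0<R=R(\varepsilon)<\infty$.
\item $\rho$ is continuous on $\R^N$ and of class $C^2$ on $\supp\rho$.
\item The global minimizers of $E$ in $L^2\cap\PP$ are exactly the translates of $\rho$.
\end{itemize}
\end{thm}

We use the chain rule in its usual form \cite[Section 7.4]{gt}. If $f\in W^{1,1}_{\mathrm{loc}}$, then $\nabla f=0$ almost everywhere on each level set of $f$, and $\nabla\Psi(f)=\Psi'(f)\nabla f$ for every Lipschitz, piecewise $C^1$ function $\Psi$.

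\section{Continuity and symmetry of stationary solutions}
\label{symmetry}
We begin by dividing \eqref{stationary} by $\rho$.

\begin{lem}
\label{regularity}
Let $\rho\in L^2\cap\PP$ be a stationary solution. Then $\rho\in H^1$ and
\begin{equation}
\label{gradient}
\varepsilon\nabla\rho=\chi_{\{\rho>0\}}\nabla V.
\end{equation}
Moreover, $\rho$ is Lipschitz continuous and tends to zero at infinity, $V\in C^1$, and $\varepsilon\rho-V$ is locally constant on the open set $\{\rho>0\}$.
\end{lem}

\begin{proof}
Since $\rho\nabla V\in L^1$, we have $\rho^2\in W^{1,1}$. For $\delta>0$ the chain rule gives
\[
\varepsilon\nabla\sqrt{\rho^2+\delta}=\frac{\rho}{\sqrt{\rho^2+\delta}}\,\nabla V.
\]
Letting $\delta\to0$, we obtain \eqref{gradient} and $\rho\in H^1$. As $\{\varepsilon\rho>V\}\subset\{\rho>0\}$, the function $(\varepsilon\rho-V)_+\in H^1$ has zero gradient and therefore vanishes. Thus $\varepsilon\rho\leq V$, so $\rho$ is bounded and tends to zero at infinity. Now $\nabla V$ is the convolution of an integrable and a bounded function, hence bounded and continuous. The remaining claims follow from \eqref{gradient}.
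\end{proof}

Let $c_I$ denote the midpoint of a bounded interval $I$. The next lemma, which goes back to \cite[Section 2]{chvy}, gives the direction of the force between two intervals. They are allowed to overlap.

\begin{lem}
\label{twointervals}
Let $\gamma\in C^1(\R)$ be even and strictly decreasing on $[0,\infty)$, and let $I,J$ be non-empty bounded open intervals. Then $\int_J\int_I\gamma'(s-t)\,ds\,dt$ has the same sign as $c_J-c_I$.
\end{lem}

\begin{proof}
Let $2a$ and $2b$ be the lengths of $I$ and $J$, and let $d=c_I-c_J$. The integral equals $\Phi(d+a)-\Phi(d-a)$, where $\Phi(r)=\int_{r-b}^{r+b}\gamma(t)\,dt$. The function $\Phi$ is even, and $\Phi'(r)=\gamma(r+b)-\gamma(r-b)<0$ for $r>0$. So the integral has the sign of $|d-a|-|d+a|$, which is the sign of $-d$.
\end{proof}

\begin{thm}
\label{radial}
After a translation, every stationary solution $\rho\in L^2\cap\PP$ is radially symmetric and non-increasing in $|x|$.
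\end{thm}

\begin{proof}
Write $x=(s,z)\in\R\times\R^{N-1}$, omitting $z$ if $N=1$. By Lemma \ref{regularity}, the set $\{s\mid\rho(s,z)>h\}$ is open and bounded for each $h>0$. Let $\CC(z,h)$ be the countable family of its components, which we call \emph{chords}. If $I=(\alpha,\beta)\in\CC(z,h)$, then $\rho$ is positive on the segment $[\alpha,\beta]\times\{z\}$ and equals $h$ at both ends. Since $\varepsilon\rho-V$ is constant on this segment,
\begin{equation}
\label{balance}
\int_I\partial_1V(s,z)\,ds=V(\beta,z)-V(\alpha,z)=0.
\end{equation}

Let $S=\{(x,h)\mid0<h<\rho(x)\}$. For $(x,h)=(s,z,h)\in S$, put $\varphi(x,h)=\arctan c_I$, where $I\in\CC(z,h)$ is the chord containing $s$. The function $\varphi$ is bounded. It is measurable because the endpoints of $I$ are semicontinuous functions of $(x,h)$. Since $\varphi$ is constant along each chord, \eqref{balance} gives
\[
0=\int_S\varphi(x,h)\,\partial_1V(x)\,d(x,h)=\int_S\int_S\varphi(x,h)\,\partial_1G(x-y)\,d(y,k)\,d(x,h).
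\]
The last integral converges absolutely, as $\int\rho\,(|\nabla G|\ast\rho)\,dx\leq\|\nabla G\|_{L^1}\|\rho\|_{L^2}^2$. We exchange $(x,h)$ and $(y,k)$, use that $\partial_1G$ is odd, and add the two identities:
\begin{equation}
\label{identity}
\int_S\int_S\big(\varphi(x,h)-\varphi(y,k)\big)\,\partial_1G(x-y)\,d(y,k)\,d(x,h)=0.
\end{equation}
Write $y=(t,z')$. For fixed $(z,h,z',k)$, the integral over $s$ and $t$ in \eqref{identity} is
\[
\sum_{I\in\CC(z,h)}\ \sum_{J\in\CC(z',k)}(\arctan c_I-\arctan c_J)\int_J\int_I\partial_1G(s-t,z-z')\,ds\,dt.
\]
By Lemma \ref{twointervals} with $\gamma=G(\cdot,z-z')$, each term is negative if $c_I\neq c_J$, and it is zero otherwise. Hence, for almost every $(z,h,z',k)$, we have $c_I=c_J$ for all $I\in\CC(z,h)$ and $J\in\CC(z',k)$.

The pairs $(z',k)$ with $\CC(z',k)\neq\emptyset$ form a set of positive measure. By Fubini's theorem, there is thus a number $c$ such that, for almost every $(z,h)$, the set $\{s\mid\rho(s,z)>h\}$ is empty or a single interval with midpoint $c$. Integrating its characteristic function over $h$, we see that $\rho(s,z)$ is a non-increasing function of $|s-c|$ for almost every $z$, and by continuity for every $z$.

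Since $G$ is radial, the same holds in every direction. So each direction is normal to a hyperplane about which $\rho$ is symmetric and away from which it is non-increasing. Fix $0<h<\max\rho$ and move the barycentre of the bounded open set $\{\rho>h\}$ to the origin. Every hyperplane of symmetry contains this point. Hence $\rho$ is invariant under all reflections fixing the origin, so it is radial, and it is non-increasing in $|x|$.
\end{proof}

\section{Compact support of global minimizers}
\label{compact}
Let $\mu\coloneqq\inf_{L^2\cap\PP}E$. This number is finite because
\begin{equation}
\label{coercive}
E[\rho]\geq\frac{\varepsilon}{2}\|\rho\|_{L^2}^2-\frac12G(0)\qquad\text{for }\rho\in L^2\cap\PP.
\end{equation}
Since $E$ is a quadratic form, we have
\begin{equation}
\label{homogeneous}
E[f]\geq\mu\|f\|_{L^1}^2\qquad\text{for }0\leq f\in L^1\cap L^2.
\end{equation}
As in \cite{bedrossian,bdf}, widely spread densities show that $\mu<0$. Indeed, by dominated convergence,
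\[
\frac{2E[\chi_{B_R}]}{|B_R|}=\varepsilon-\int G(y)\frac{|B_R\cap(B_R+y)|}{|B_R|}\,dy\longrightarrow\varepsilon-1<0\qquad\text{as }R\to\infty.
\]

\begin{lem}
\label{eulerlagrange}
Every global minimizer $\rho$ of $E$ in $L^2\cap\PP$ satisfies
\begin{equation}
\label{EL}
\varepsilon\rho=(V+2\mu)_+.
\end{equation}
It is a continuous, compactly supported stationary solution, and $\rho\in C^2(\supp\rho)$.
\end{lem}

\begin{proof}
For $\sigma\in L^2\cap\PP$, the derivative of $E[(1-t)\rho+t\sigma]$ at $t=0$ is non-negative. This means that
\[
\int(\varepsilon\rho-V)\sigma\,dx\geq\int(\varepsilon\rho-V)\rho\,dx=2\mu.
\]
As $\sigma$ is arbitrary, $\varepsilon\rho-V-2\mu\geq0$ almost everywhere. The integral of this function against $\rho$ is zero, so it vanishes almost everywhere on $\{\rho>0\}$. This proves \eqref{EL}.

Since $V$ is continuous and tends to zero at infinity, and since $\mu<0$, the function $\rho$ is continuous with compact support. Hence $V\in C^2(\R^N)$, and $\rho$ agrees on $\supp\rho$ with the $C^2$ function $(V+2\mu)/\varepsilon$. Squaring and differentiating \eqref{EL} gives \eqref{stationary}.
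\end{proof}

\section{Existence of global minimizers}
\label{existence}
The inequality $\mu<0$ prevents a minimizing sequence both from vanishing and from splitting.

\begin{thm}
\label{minimizer}
The energy $E$ attains its infimum on $L^2\cap\PP$.
\end{thm}

\begin{proof}
Take a minimizing sequence with $E[\rho_n]\leq\mu/2$. Then $\int\rho_n(G\ast\rho_n)\,dx\geq|\mu|$, so after translating each $\rho_n$ we may assume that $(G\ast\rho_n)(0)\geq|\mu|$. By \eqref{coercive}, a subsequence converges weakly in $L^2$ to some $\rho\geq0$ of mass $M\leq1$. As $G\in L^2$, we have $(G\ast\rho)(0)\geq|\mu|$, and so $M>0$.

Fix $R>0$. Put $a_n=\chi_{B_R}\rho_n$ and $b_n=\rho_n-a_n$, with weak limits $a=\chi_{B_R}\rho$ and $b=\rho-a$. By \eqref{homogeneous} applied to $b_n$,
\[
E[\rho_n]\geq E[a_n]-\int a_n(G\ast b_n)\,dx+\mu\big(1-\|a_n\|_{L^1}\big)^2.
\]
The functions $G\ast a_n$ and $G\ast b_n$ are bounded by $G(0)$ and converge pointwise, hence in $L^2(B_R)$, to $G\ast a$ and $G\ast b$. Also $\|a_n\|_{L^1}\to\|a\|_{L^1}$ and $\liminf\|a_n\|_{L^2}\geq\|a\|_{L^2}$. Therefore
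\[
\mu\geq E[a]-\int a\,(G\ast b)\,dx+\mu\big(1-\|a\|_{L^1}\big)^2.
\]
As $R\to\infty$, we have $a\to\rho$ and $b\to0$ in $L^1\cap L^2$. Using \eqref{homogeneous} once more, we find
\[
\mu\geq E[\rho]+\mu(1-M)^2\geq\mu M^2+\mu(1-M)^2=\mu+2|\mu|M(1-M).
\]
This forces $M=1$, and then $E[\rho]=\mu$.
\end{proof}

\section{Uniqueness of stationary solutions}
\label{uniqueness}
Let $\R^N_+=\{x\in\R^N\mid x_1>0\}$ and $\bar y=(-y_1,y_2,\dots,y_N)$. On functions that are odd in $x_1$, convolution with $G$ is given by
\[
Tf(x)\coloneqq\int_{\R^N_+}\big(G(x-y)-G(x-\bar y)\big)f(y)\,dy,\qquad x\in\R^N_+.
\]
The operator $T$ is bounded and symmetric on $L^2(\R^N_+)$. Its kernel is strictly positive by \ref{G3}, because $|x-y|<|x-\bar y|$ for $x,y\in\R^N_+$.

\begin{thm}
\label{comparison}
If two stationary solutions $\rho_1,\rho_2\in L^2\cap\PP$ are radially symmetric and non-increasing in $|x|$, then $\rho_1=\rho_2$.
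\end{thm}

\begin{proof}
Each of the sets $\Omega_i=\R^N_+\cap\{\rho_i>0\}$ is a half-ball about the origin or all of $\R^N_+$, so we may assume that $\Omega_1\subset\Omega_2$. The functions $u_i=-\partial_1\rho_i\in L^2$ are odd in $x_1$ and non-negative on $\R^N_+$. In what follows, pointwise relations are meant almost everywhere in $\R^N_+$. Since $-\partial_1(G\ast\rho_i)=G\ast u_i$, equation \eqref{gradient} gives
\[
\varepsilon u_i=\chi_{\Omega_i}Tu_i.
\]

Let $w=(u_1-u_2)_+$. Outside $\Omega_1$ we have $w=0$, and on $\Omega_1$ we have $\varepsilon(u_1-u_2)=T(u_1-u_2)\leq Tw$. As $Tw\geq0$, it follows that $Tw-\varepsilon w\geq0$ on $\R^N_+$. On the other hand, $w$ vanishes outside $\Omega_2$, so
\[
\int_{\R^N_+}u_2\,(Tw-\varepsilon w)\,dx=\int_{\R^N_+}w\,(Tu_2-\varepsilon u_2)\,dx=0.
\]
Hence $\varepsilon w=Tw$ on $\{u_2>0\}$.

If $w=0$, then $u_1\leq u_2$. Otherwise $Tw>0$ on all of $\R^N_+$, so $u_1>u_2$ on $\{u_2>0\}$, and thus $u_1\geq u_2$ on $\R^N_+$. In either case, the functions $\rho_i(s,z)=\int_{|s|}^\infty u_i(t,z)\,dt$ are ordered. Having the same mass, they are equal.
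\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Theorem \ref{minimizer} provides a global minimizer $\rho$. By Lemma \ref{eulerlagrange}, it is a continuous, compactly supported stationary solution which is $C^2$ on its support. By Theorem \ref{radial}, we may translate it so that it is radial and non-increasing, and then its support is a closed ball $\overline{B_R}$. By Theorems \ref{radial} and \ref{comparison}, every stationary solution in $L^2\cap\PP$ is a translate of $\rho$. By Lemma \ref{eulerlagrange}, this applies in particular to every global minimizer. Conversely, all translates of $\rho$ have energy $\mu$.
\end{proof}

\section{Discussion of the notion of stationary solution}
\label{discussion}
One may prefer to call $\rho$ stationary whenever it is a time-independent distributional solution of \eqref{evolution}. The usual dissipation argument shows that this adds no solutions, so Theorem \ref{mainthm} also holds with that definition.

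\begin{lem}
\label{zeroflux}
If $\rho\in L^2\cap\PP$ satisfies $\frac{\varepsilon}{2}\Delta(\rho^2)=\nabla\cdot(\rho\nabla V)$ in the sense of distributions, then it satisfies \eqref{stationary}.
\end{lem}

\begin{proof}
Let $\Gamma_t$ be the heat kernel, so that $Y=\int_0^\infty e^{-t}\Gamma_t\,dt$ is the kernel of $(1-\Delta)^{-1}$. For $\frac1r=1-\frac{1}{2N}$ we have $\|\Gamma_t\|_{L^r}=Ct^{-1/4}$ and $\|\nabla\Gamma_t\|_{L^r}=C't^{-3/4}$, so $Y\in W^{1,r}$. With $F=\rho\nabla V\in L^1$, the equation reads
\begin{equation}
\label{bessel}
\rho^2=Y\ast\rho^2-\frac{2}{\varepsilon}\sum_{i=1}^N\partial_iY\ast F_i.
\end{equation}
Suppose that $\rho^2\in L^q$ with $1\leq q\leq 2N$. Then $\nabla V\in L^{2q}$ and $F\in L^q$, and Young's inequality gives $\rho^2\in L^p$ with $\frac1p=\frac1q-\frac{1}{2N}$. Starting from $q=1$, we reach $\rho\in L^\infty$ in $2N$ steps. Thus $\rho^2,F\in L^2$, and the Fourier transform of \eqref{bessel} shows that $\rho^2\in H^1$.

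The flux $j=\frac{\varepsilon}{2}\nabla(\rho^2)-F$ therefore lies in $L^2$ and vanishes almost everywhere on $\{\rho=0\}$. Being divergence-free, it satisfies $\int j\cdot\nabla\psi\,dx=0$ for all $\psi\in H^1$. For $\delta>0$ we may take $\psi=\varepsilon(\rho-\delta)_+-V$, because $(\rho-\delta)_+$ is a Lipschitz, piecewise $C^1$ function of $\rho^2$. This gives
\[
\int_{\{\rho>\delta\}}\frac{|j|^2}{\rho}\,dx=\int_{\{0<\rho\leq\delta\}}j\cdot\nabla V\,dx.
\]
Since $j\cdot\nabla V\in L^1$, the right-hand side tends to zero as $\delta\to0$. Hence $j=0$.
\end{proof}

\end{document}
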